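# Chiral order and exact edges of the superfluid fingers for multi-orbital bosons in bipartite optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-orbital Bose-Hubbard model of a square lattice whose $p$-orbital sites alternate with $s$-orbital sites. The Gutzwiller ansatz predicts narrow "fingers" in which one sublattice changes its filling inside a Mott plateau of the other. We prove that these fingers are distinct thermodynamic phases of the full quantum model, for small tunneling $t$ and at least two atoms per $p$-site. Inside a finger the filling is non-integer, and the staggered angular momentum has long-range order up to a temperature of order $t^2$. Outside, its correlations decay exponentially at temperatures $t^\gamma$ with $2<\gamma<4$. This fixes the edges exactly to order $t^2$, where they already differ from the Gutzwiller values. With at least three atoms per $p$-site we also prove that, below a temperature of order $t^4$, the order extends across the plateaus and intervening shells of a trapped cloud.

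## I. Introduction

Repulsive bosons in the $p$-orbitals of an optical lattice lower their energy by occupying $p_x\pm ip_y$ states. Tunneling tends to arrange the resulting angular momenta in a staggered pattern that breaks time-reversal symmetry [1]. Such chiral order has been studied experimentally in a bipartite square lattice, where $p$-orbitals in deep wells hybridize with $s$-orbitals in shallow wells [2].

Martikainen and Larson [3] derived a three-orbital Bose-Hubbard model for this lattice and solved it numerically within the Gutzwiller ansatz. Their main finding was a set of superfluid fingers reaching down to weak tunneling. A finger appears where one sublattice changes its filling, and it cuts through a Mott plateau of the other sublattice. Their ansatz omits correlations between sites, and it leaves the orbital state of the Mott insulators degenerate.

The closest later work is that of Li, Paramekanti, Hemmerich and Liu [4]. For far-detuned $s$-orbitals they derived an effective Ising model at integer filling and simulated a classical phase model at weak coupling. On this basis they predicted a chiral liquid without superfluidity. Saugmann and Larson [5] derived a fourth-order spin model at unit filling. Hébert *et al.* [6] simulated a related model without $s$-sites on lattices of up to $10\times10$ sites. For the single-band model, the Mott boundaries have been treated by strong-coupling series [7] and by rigorous expansions [8]. These works do not control the fingers, where the filling is non-integer and no gap can be assumed. We know of no earlier proof of long-range order there.

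Here we prove that the fingers are chirally ordered, find the scale of their ordering temperature, and locate their edges. Mobile atoms couple neighboring angular momenta at order $t^2$, whereas a Mott insulator does so only at order $t^4$. The mechanism resembles double exchange and the ordering of static variables by itinerant particles [9].

The proof adapts two known tools: the Fortuin-Kasteleyn relation between order and percolation [10], and Hölder's inequality in imaginary time, familiar from quantum Peierls arguments [11]. It needs neither spatial reflection positivity nor a gap. Perturbation theory is used only on a bounded number of sites.

Section II sets up the model. Section III states and proves the results, ending with the trapped system in Sec. III F. Section IV lists what remains open.

## II. Theoretical formulation

### A. Ideal system

Take a periodic $L\times L$ lattice with $L$ divisible by four. Sites $r=(r_x,r_y)$ with $r_x+r_y$ even form the sublattice $\mathcal A$ and carry $p_x$- and $p_y$-orbitals. The others form $\mathcal B$ and carry an $s$-orbital. The tunneling is

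$$H_t=-t\sum_{i\in\mathcal A}\sum_{\alpha=x,y}\left[(\psi^\dagger_{s,i+\hat\alpha}-\psi^\dagger_{s,i-\hat\alpha})\psi_{\alpha,i}+{\rm h.c.}\right],\tag{1}$$

with $t>0$ normalized as in the Bloch Hamiltonian of Ref. [3].

The orbitals fall into two *layers* that $H_t$ does not connect. Layer 1 consists of the $s$-orbitals at (odd, even) sites, the $p_x$-orbitals at (even, even) sites and the $p_y$-orbitals at (odd, odd) sites. Layer 2 consists of the rest.

Let $\zeta_r=(-1)^{\lfloor(r_x+r_y)/2\rfloor}$. Write $\psi=\zeta_r a$ in layer 1 and $\psi={\rm i}\zeta_r a$ in layer 2. Then

$$H_t=-t\sum_eK_e,\qquad K_e=a_b^\dagger a_{\nu i}+a_{\nu i}^\dagger a_b .\tag{2}$$

Here the bond $e$ joins $i\in\mathcal A$ to $b\in\mathcal B$, and $\nu$ is the layer of $b$. A similar change of phases removes the sign problem in Ref. [6], and a layered picture appears in Ref. [5].

### B. Interacting system

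We take degenerate $p$-orbitals and, as in Ref. [3], the harmonic relation $U_{xx}=U_{yy}=3U_{xy}$. The interaction on an $\mathcal A$-site is then $\frac12U_{xx}[n(n-\frac23)-\frac13L_z^2]$. The $\mathcal B$-site repulsion is our unit of energy, and $k_B=1$.

In the modes $a_\pm=(a_1\pm a_2)/\sqrt2$,

$$(-1)^{i_x}L_{z,i}=a_1^\dagger a_2+a_2^\dagger a_1=n_+-n_- .$$

With $g=2U_{xx}/3$, the Hamiltonian becomes

$$H=\sum_rh_r-t\sum_eK_e,\qquad
h_r=\begin{cases}\frac g2n(n-1)+g\,n_+n_--\mu n,&r\in\mathcal A,\\[2pt] \frac12n(n-1)-\mu n,&r\in\mathcal B.\end{cases}\tag{3}$$

We shift each $h_r$ by a constant so that its lowest eigenvalue is zero. The order parameter is the staggered angular momentum per atom,

$$X_i=(-1)^{i_x}L_{z,i}/n_i ,$$

with $X_i=0$ on an empty site.

Call an $\mathcal A$-site *aligned* if $n_+n_-=0$, and let $\Pi$ project on such states. Write $|n,\sigma\rangle$ for $n$ atoms in the mode $\sigma=\pm1$. For $n\ge2$,

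$$a_\nu|n,\sigma\rangle=\sigma^{\nu-1}\sqrt{\tfrac n2}\,|n-1,\sigma\rangle,\qquad
\Pi a_\nu^\dagger|n-1,\sigma\rangle=\sigma^{\nu-1}\sqrt{\tfrac n2}\,|n,\sigma\rangle .\tag{4}$$

A finger starts from a value $\mu_0$ at which exactly one sublattice changes its filling at $t=0$. We call that sublattice *active* and the other *passive*. For integers $m\ge2$ and $k\ge1$ there are two cases.

| Case | Position | $n_{\mathcal A}$ | $n_{\mathcal B}$ |
|---|---|---|---|
| $\mathcal B$-finger | $\mu_0=k$, with $(m-1)g<\mu_0<mg$ | $m$ | $k$ or $k+1$ |
| $\mathcal A$-finger | $\mu_0=mg$, with $k-1<\mu_0<k$ | $m$ or $m+1$ | $k$ |

These occupations are called *low*. Let $H_0=\sum_rh_r$ at $\mu=\mu_0$, and let $P_r$ project on the ground states of site $r$ at $\mu_0$. For a bond $e=(i,b)$ put $P_e=P_iP_b$. A jump changes the occupation of a passive site, so

$$P_eK_eP_e=0.\tag{5}$$

Write $\mu=\mu_0+zt^2$. On an active site, let $c_r$ take the upper ground state to the lower one, preserving $\sigma$ and annihilating all other states. Up to a constant, second-order degenerate perturbation theory gives $t^2H^{(2)}$, where

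$$H^{(2)}=(z_c-z)\sum_rc_r^\dagger c_r-\sum_{r\ne r'}J_{rr'}\,c_r^\dagger c_{r'} .\tag{6}$$

No $\sigma$ is reversed at this order, since a reversal takes at least $2m\ge4$ jumps.

An atom jumping back and forth on a bond with occupations $(m,k)$ contributes $t^2E(m,k)$, with

$$E(m,k)=-\frac12\left[\frac{m(k+1)}{k-(m-1)g}+\frac{(m+1)k}{mg-k+1}+\frac{k}{2mg-k+1}\right].$$

The three terms describe removing an atom from the $\mathcal A$-site, adding one to its occupied mode, and adding one to its empty mode.

The coupling $J_{rr'}$ is a sum over two-step routes from $r'$ to $r$. Each active site has four straight routes and eight that turn. Define

$$\chi_{\mathcal A}=\frac m{\mu-(m-1)g}+\frac{m+1}{mg-\mu},\quad
\chi'=\frac1{2mg-\mu},\quad
\chi_{\mathcal B}=\frac k{\mu-k+1}+\frac{k+1}{k-\mu},$$

and evaluate those of the passive sublattice at $\mu_0$.

- In a $\mathcal B$-finger, a straight route contributes $\frac{k+1}2(\chi_{\mathcal A}+\chi')$. A route turning at $i$ contributes $\frac{k+1}2(\chi_{\mathcal A}-\chi')\sigma_i$.
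- In an $\mathcal A$-finger, a route through layer $\nu$ contributes $\frac{m+1}2\chi_{\mathcal B}(\sigma_r\sigma_{r'})^{\nu-1}$.

All contributions are positive when every $\sigma=1$. Let $w$ be their sum over the twelve routes. Then

$$\begin{aligned}
\mathcal B\text{-finger:}\quad&w=2(k+1)(3\chi_{\mathcal A}-\chi'),&z_c&=4[E(m,k+1)-E(m,k)],\\
\mathcal A\text{-finger:}\quad&w=6(m+1)\chi_{\mathcal B},&z_c&=4[E(m+1,k)-E(m,k)].
\end{aligned}\tag{7}$$

## III. Results beyond the Gutzwiller ansatz

Fix a finger. Let $\mu$ range over a closed interval around $\mu_0$ that contains no other change of filling at $t=0$. Brackets denote the Gibbs state of Eq. (3) at temperature $T=1/\beta$, and ground states are included by letting $T\to0$. Let $\rho$ be the mean occupation of an active site minus its lower low value.

**Theorem 1.** *Given $\eta,\epsilon\in(0,1)$, there are constants $c_0,C_0>0$ such that the following holds for all sufficiently small $t$, uniformly in $L\ge L_0(t)$.*

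*(i) If $|z-z_c|\le w-\eta$ and $T\le c_0t^2$, then $c_0\le\rho\le1-c_0$, and*
$$\langle X_iX_j\rangle\ge1-\epsilon\qquad\text{for all } i,j\in\mathcal A .$$

*(ii) If $|z-z_c|\ge w+\eta$ and $T\le t^2$, then $\rho$ is within $C_0(t+T/t^2)$ of $0$ (for $z<z_c$) or of $1$ (for $z>z_c$). If in addition $t^{4-\epsilon}\le T\le t^{2+\epsilon}$, then $\langle X_iX_j\rangle$ decays exponentially in $|i-j|$.*

*(iii) If $C_0t^2\le T\le1$, then $\langle X_iX_j\rangle$ decays exponentially for every $\mu$ in the interval.*

*Whenever $T\le t^2$, a passive site has its plateau occupation with probability at least $1-C_0t^2$.*

Thus at $T=t^3$, for example, a sweep of $\mu$ along one plateau of the passive sublattice passes from disorder to almost saturated chiral order and back. The changes occur at

$$\mu_\pm=\mu_0+(z_c\pm w)t^2+o(t^2).\tag{8}$$

For comparison, the Gutzwiller equations linearized about the staggered Mott state are $\langle a_\nu\rangle=2t\chi_{\mathcal A}\langle a_b\rangle$ and $\langle a_b\rangle=4t\chi_{\mathcal B}\langle a_\nu\rangle$. They give $z_c=0$, with $w=8(k+1)\chi_{\mathcal A}$ or $w=8(m+1)\chi_{\mathcal B}$. The exact $\mathcal A$-finger therefore has three quarters of the Gutzwiller width.

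The main example of Ref. [3] is the $\mathcal B$-finger with $U_{xx}=0.95$, $m=2$ and $k=1$. Substitution in Eq. (7) gives $w\approx198$ and $z_c\approx-29$, against the Gutzwiller values $267$ and $0$.

Below, $c$ and $C$ are positive constants independent of $t$, $T$ and $L$. We repeatedly use

$$n_r^2\le C(1+h_r),\qquad h_r\ge c(1-P_r).\tag{9}$$

### A. Local bounds

We need estimates for the auxiliary Hamiltonians

$$H'=\sum_rh_r-\sum_e\lambda_eK_e+W,\qquad0\le\lambda_e\le\lambda,\quad t\le\lambda\le1 .$$

Here $W$ is any bounded function of the occupations that changes by at most $t^2$ when a single $n_r$ is changed. In the Gibbs state of $H'$ at $T\le1$,

$$\langle h_r\rangle\le C,\qquad|\langle K_e\rangle|\le C,\tag{10}$$

$$\langle h_r\rangle\le C(\lambda^2+T),\qquad|\langle K_e\rangle|\le C(\lambda+\sqrt T).\tag{11}$$

To prove this, trace out site $r$ and replace it by a zero-energy state of definite occupation. The tunneling terms at $r$ then have zero expectation. By subadditivity, the entropy falls by at most the entropy $S_r$ of that site. The free energy cannot decrease, so

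$$\langle h_r\rangle\le\sum_{e\ni r}\lambda_e\langle K_e\rangle+t^2+TS_r .$$

The single-site variational principle gives

$$TS_r\le\tfrac12\langle h_r\rangle+T\ln{\rm tr}\,e^{-h_r/2T}\le\tfrac12\langle h_r\rangle+CT .$$

Hence $q=\max_r\langle h_r\rangle$ satisfies

$$q\le8\lambda\max_e|\langle K_e\rangle|+2t^2+CT.\tag{12}$$

Since $\langle K_e^2\rangle\le\langle(n_i+n_b)^2\rangle\le C(1+q)$, we obtain Eq. (10), and also $S_r\le C$. So far only the first inequality in Eq. (9) has been used.

By Eq. (5), $K_e=K_e(1-P_e)+(1-P_e)K_eP_e$. The Cauchy-Schwarz inequality gives $|\langle K_e\rangle|\le C\langle1-P_e\rangle^{1/2}\le C\sqrt q$. Inserting this in Eq. (12) proves Eq. (11). With $\lambda=t$, it also proves the last sentence of Theorem 1.

### B. Densities

**Inside the finger.** Let $Q$ be an $\ell\times\ell$ box with $\ell$ even. Let $H_Q$ contain the terms of $H$ inside it, and let $N_Q$ be its atom number. Denote by $N_-$ and $N_+$ the smallest and largest values of $N_Q$ compatible with low occupations. Put

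$$Y_Q=\mathbf 1\big(N_Q\notin\{N_-,N_+\}\big).$$

Each sector of fixed $N_Q$ is finite-dimensional. For $N_-\le N_Q\le N_+$, its lowest energy is therefore given by Eq. (6), up to boundary terms $O(\ell t^2)$ and a remainder $O_\ell(t^3)$.

As a trial state for Eq. (6), set all $\sigma=1$ and give every active site the amplitudes $\sqrt{1-f}$ and $\sqrt f$ on its lower and upper states. The energy per active site is

$$(z_c-z)f-wf(1-f).$$

The sectors $N_\mp$ correspond to $f=0,1$, where the energy does not depend on the $\sigma$'s. If $|z-z_c|\le w-\eta$, the minimum over $f$ lies at least $\eta^2/4w$ below both values. For large $\ell$ and then small $t$, it follows that

$$H_Q\ge E_Q+c\,\ell^2t^2(1-Y_Q),\tag{13}$$

where $E_Q$ is the ground energy of $H_Q$ and $c$ is independent of $\ell$.

Now take $H'=H+t^2\sum_Qv_QY_Q$, with disjoint boxes and $0\le v_Q\le1$, at $T\le t^2/\ell$. Replace the state of one box by a ground state of $H_Q$ with definite atom number. By Eq. (11), losing the boundary tunneling costs at most $C\ell t^2$. The loss of entropy costs at most $CT\ell^2$. Therefore $\langle H_Q\rangle\le E_Q+C\ell t^2$.

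Comparison with Eq. (13) gives $\langle1-Y_Q\rangle\le C/\ell$. We fix $\ell$ so large that

$$\langle Y_Q\rangle\ge\tfrac12\qquad\text{for all such }H'.\tag{14}$$

For $H'=H$, all occupations in $Q$ are low with probability $1-O(\ell^2t^2)$. So both low values occur on its active sites with probability at least $1/3$. Translation invariance now gives the density claim in (i).

**Outside the finger.** Suppose $z\le z_c-w-\eta$ and $T\le t^2$. Call an active site a *defect* if it has the upper low occupation, and let $d_r$ be the indicator of this event. For $H'=H-t^2\sum_rv_rd_r$ with $0\le v_r\le\eta/2$, we show that

$$\max_r\langle d_r\rangle\le C(t+T/t^2).\tag{15}$$

We use a weak form of the energy-entropy inequality [12],

$$\langle A^\dagger[H',A]\rangle\ge-T\|A\|^2.\tag{16}$$

It follows by expanding in eigenstates, since their Gibbs weights $p_\alpha$ obey $E_{\alpha'}-E_\alpha\ge T(1-p_{\alpha'}/p_\alpha)$.

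Choose $A=e^{-tS}c_re^{tS}$, with the local Schrieffer-Wolff generator [13]

$$S=\sum_e(P_eK_eG_e-G_eK_eP_e).$$

The sum covers the bonds within distance three of $r$. The operator $G_e$ inverts the two-site part of $H_0$ on the range of $1-P_e$ and vanishes on the range of $P_e$. Thus $S$ is bounded and conserves atom number, and $[S,H_0]=\sum_e(P_eK_e+K_eP_e)$.

All terms generated by the rotation act in a fixed neighborhood $D$ of $r$ and conserve its atom number $N_D$. Put $P_D=\prod_{r'\in D}P_{r'}$. Equations (9) and (11) give

$$\langle(1+N_D)^2\rangle\le C,\qquad\langle(1+N_D)(1-P_D)\rangle\le Ct^2.\tag{17}$$

These bounds also hold in the rotated state, because $\|e^{tS}-1\|\le Ct$ and $[S,N_D]=0$.

The left side of Eq. (16) is the expectation of $c_r^\dagger[e^{tS}H'e^{-tS},c_r]$ in the rotated state. Its terms are as follows.

- $H_0$ commutes with $c_r$.
- The chemical potential contributes exactly $zt^2c_r^\dagger c_r$. The added potential contributes $v_rt^2c_r^\dagger c_r+O(t^3)$.
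- On bonds at $r$, the first-order term is $-t(1-P_e)K_e(1-P_e)$. Since $c_r$ commutes with $P_e$, it contributes $O(t^3)$ by Eq. (17).
- The second-order tunneling term may be sandwiched between projectors $P_D$ at a cost $O(t^3)$, by Eq. (17) and Cauchy-Schwarz. Its part involving $r$ is then given by the $z_c$ and $J$ terms of Eq. (6).
- The Taylor remainder is bounded by $Ct^3(1+N_D)$.

Using $c_r^\dagger[c_r^\dagger,c_r]=-c_r^\dagger$, we obtain in the rotated state

$$(z_c-z-v_r)\langle c_r^\dagger c_r\rangle\le\sum_{r'}\big|\langle P_DJ_{rr'}c_r^\dagger c_{r'}P_D\rangle\big|+C(t+T/t^2).$$

The coefficient on the left is at least $w+\eta/2$, while $\sum_{r'}\|J_{rr'}\|\le w$. Each rotated $\langle c^\dagger_{r'}c_{r'}\rangle$ differs from the unrotated $\langle d_{r'}\rangle$ by $O(t)$. Cauchy-Schwarz therefore gives

$$(w+\eta/2)\langle d_r\rangle\le w\max_{r'}\langle d_{r'}\rangle+C(t+T/t^2),$$

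which proves Eq. (15).

For $z\ge z_c+w+\eta$, exchange $c_r$ with $c_r^\dagger$ and call the lower occupation a defect. The same argument applies. This proves the density claim in (ii).

### C. Worldline estimates

Divide imaginary time into $M$ *slots* of length $u=\beta/M$. Unless stated otherwise, we take $\ln^2t\le u\le2\ln^2t$, so that $e^{-cu}$ is smaller than any power of $t$.

For the $n$ atoms on an $\mathcal A$-site, let $\varsigma_\alpha$ exchange the two layers for atom $\alpha$. Then $n_+-n_-=\sum_\alpha\varsigma_\alpha$, and

$$e^{-\tau gn_+n_-}=\prod_{\alpha<\alpha'}\left[e^{-g\tau}+(1-e^{-g\tau})\frac{1+\varsigma_\alpha\varsigma_{\alpha'}}2\right].\tag{18}$$

Every term of the expanded product has nonnegative matrix elements in the basis $|n_1,n_2\rangle$. The term that takes the second option for all pairs is proportional to $\Pi$. Hence

$$e^{-uh_i}=(1-e^{-gu})^{n(n-1)/2}\,e^{-uh_i}\Pi+\Gamma_i ,\tag{19}$$

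where both parts are entrywise nonnegative in the basis $|n_1,n_2\rangle$. Both are also diagonal in the basis $|n_+,n_-\rangle$.

Expand $Z={\rm Tr}\,e^{-\beta H}$ in powers of the tunneling. A *history* specifies:

- the initial occupations $n_r$;
- the bond, direction and time of every jump;
- one of the two terms of Eq. (19), for each $\mathcal A$-site and each slot in which no jump touches it.

The weights are nonnegative. Dividing them by $Z$ gives a probability measure $\mathbb P$. The operator $X_i$ is also entrywise nonnegative. Inserting $X_iX_j$ at time zero and dividing by the same $Z$ therefore gives a positive measure $\mathbb P_{ij}$ of total mass $\langle X_iX_j\rangle$.

A slot is *clean* at a site if no jump touches the site, its occupation is low and, for an $\mathcal A$-site, the $\Pi$ term is chosen. It is *faulty* at that site if it has no jump there but is not clean.

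The following bounds hold for both $\mathbb P$ and $\mathbb P_{ij}$. If $\mathcal S$ is a set of bond-slot pairs, $\mathcal N$ is the number of jumps in it, and $1\le\Lambda\le1/t$, then

$$\mathbb E\,\Lambda^{\mathcal N}\le\exp(C\Lambda tu|\mathcal S|),\tag{20}$$

$$\mathbb E\,\Lambda^{\mathcal N}\le\exp\big[C\Lambda t(\Lambda t+\sqrt T)u|\mathcal S|\big].\tag{21}$$

For a set of site-slot pairs,

$$\mathbb P(\text{all pairs in }\mathcal S\text{ are faulty})\le e^{-cu|\mathcal S|}.\tag{22}$$

Under the conditions of Eq. (14), for box-slot pairs whose boxes are disjoint within each slot,

$$\mathbb E\exp\Big(-t^2\int_{\mathcal S}Y_Q\Big)\le\exp\big(-\tfrac12t^2u|\mathcal S|\big).\tag{23}$$

Under the conditions of Eq. (15), for site-slot pairs,

$$\mathbb E\exp\Big(\frac\eta2t^2\int_{\mathcal S}d_r\Big)\le\exp\big[C(t^3+T)u|\mathcal S|\big].\tag{24}$$

Here $\int_{\mathcal S}$ is the sum of the time integrals over the listed pairs.

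To prove these bounds, note that each left side equals $Z^{-1}{\rm Tr}(O\,V_1\cdots V_M)$. The operator $O$ is $1$ or $X_iX_j$, and $V_l$ is a modified propagator for slot $l$. Hölder's inequality for Schatten norms bounds this by $Z^{-1}\prod_l\|V_l\|_M$.

Except in Eq. (22), $V_l=e^{-uH_l}$ with $H_l$ of the form considered in Sec. III A. If $F$ denotes the free energy at temperature $T$, the bound becomes

$$\exp\Big(-u\sum_l[F(H_l)-F(H)]\Big).$$

Integrate the derivative of $F$ along the segment from $H$ to $H_l$. Equations (10), (11), (14) and (15) then give Eqs. (20), (21), (23) and (24), respectively.

For Eq. (22), the sites listed in slot $l$ have no jumps and factor out of $V_l$. Each carries $e^{-uh_r}$ minus its clean part, a positive operator with trace at most $Ce^{-cu}$. The partition function of the remaining sites is at most $Z$, as one sees by putting the removed sites in zero-energy states of definite occupation and using the variational principle. This proves Eq. (22).

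Call a family of events $\delta$-*rare* if any $n$ of them occur together with measure at most $\delta^n$. The right sides above are exponential in $|\mathcal S|$. Consequently, estimates obtained from one of them by a union bound and Markov's inequality multiply over separated regions.

If each of $s$ kinds of event is $\delta$-rare, then

$$\mathbb P(\text{each of }n\text{ given regions has an event of some kind})\le(s\,\delta^{1/s})^n.\tag{25}$$

Indeed, there are $s^n$ assignments of kinds, and in each assignment some kind occurs at least $n/s$ times. The same bound holds for $\mathbb P_{ij}$.

### D. Order inside the fingers

We now prove the correlation bound in (i). An atom that circles a plaquette ties together the signs $\sigma$ at its two $\mathcal A$-corners. We show that such ties percolate before the signs have time to reverse.

**Cells.** Every unit plaquette $p$ has two $\mathcal A$-corners, $i_p$ and $j_p$, and one $\mathcal B$-corner in each layer. The plaquettes are thus the edges of a square lattice with vertex set $\mathcal A$.

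Let $Q_p$ be the $\ell\times\ell$ box centered on $p$, with $\ell$ fixed by Eq. (14). Color the plaquettes with $n_c=n_c(\ell)$ colors so that boxes of equal color neither overlap nor touch.

Starting at time zero, lay down $n_cR$ consecutive periods and color them cyclically. Each period is a whole number of slots and has length $\vartheta\in[\theta/t^2,2\theta/t^2]$. The constants $\theta$ and $R$ are chosen below. The union of the periods is the *epoch*, and it fits in $[0,\beta]$ if $c_0$ is small.

A *cell* of $p$ is the box $Q_p$ during a period of its color. Every plaquette has $R$ cells, and all cells are disjoint. A cell is *quiet* if all its sites are clean in all its slots and $Y_{Q_p}=1$.

**Loops.** A *swap* exchanges the unequal low occupations of two diagonally adjacent active sites. It consists of two jumps through a common passive neighbor, with the jump out of an $\mathcal A$-site made first.

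Both low values occur in a quiet cell, and the active sites of $Q_p$ are connected by diagonal steps. For each quiet occupation pattern we can therefore fix a sequence of swaps in $Q_p$, of length bounded in terms of $\ell$, that does the following:

1. It makes the occupations of the two active corners of $p$ unequal.
2. It swaps them through one passive corner of $p$, and back through the other.
3. It undoes step 1 along the same bonds.

Call a cell *looped* if it starts from such a pattern and the jumps touching it are exactly this sequence. We also require that each swap lies within one slot and lasts at most unit time. These slots must be nonadjacent and must exclude the first and last slots of the cell. Every site must be clean in each slot where no jump touches it.

Let $V$ be the operator of a quiet cell. It is a positive multiple of the projector on the given pattern with all $\mathcal A$-sites aligned.

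In a looped cell, Eq. (4) applies to every jump. All signs $\sigma$ are conserved, and each layer-2 jump gives a factor $\sigma$ at its $\mathcal A$-end. Only the four bonds of $p$ are used an odd number of times. Summing over the allowed jump times therefore gives

$$\kappa\,\sigma_{i_p}\sigma_{j_p}V,\qquad\kappa>0.\tag{26}$$

All patterns between swaps have the same on-site energy. During a swap the energy changes by a bounded amount for at most unit time. The prefactors from Eq. (19) multiply to $1-o(1)$.

For a sequence of $n\ge2$ swaps, $\kappa$ thus lies between two positive $\ell$-dependent multiples of $(t^2\vartheta)^n$. For small $\theta$ we have $\kappa_0\le\kappa\le1$, with $\kappa_0>0$ independent of $t$.

**Marks.** Mark every looped cell. Mark each quiet cell independently, with probability equal to its value of $\kappa$. Do this for both $\mathbb P$ and $\mathbb P_{ij}$.

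Group into one class the marked histories that have the same marked cells and agree outside them. When a class is summed, each marked cell contributes

$$\kappa(1+\sigma_{i_p}\sigma_{j_p})V.\tag{27}$$

This operator conserves all signs and forces $\sigma_{i_p}=\sigma_{j_p}$.

Call $p$ *bad* if one of the following events occurs, and *good* otherwise. Among plaquettes of one color, each kind is $\delta$-rare under $\mathbb P$ with the value shown.

| | Event | $\delta$ | From |
|---|---|---|---|
| 1 | A site of $Q_p$ has a faulty slot in the epoch | $Ct^{-2}e^{-cu}$ | (22) |
| 2 | $i_p$ or $j_p$ has at least $2m$ jumps in $2m$ consecutive slots of the epoch | $Ct^{-2}(tu)^{2m}$ | (20), $\Lambda=1/(tu)$ |
| 3 | At least $R/8$ jumps touch the cells of $p$ | $2^{-R/8}e^{C\ell^2\theta R}$ | (21), $\Lambda=2$ |
| 4 | $Y_{Q_p}=1$ for at most a quarter of the total duration of these cells | $e^{-\theta R/4}$ | (23) |
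| 5 | At least $R/8$ of these cells are quiet, but none is marked | $e^{-\kappa_0R/8}$ | independence |

The constants in rows 1 and 2 may depend on $\ell$, $\theta$ and $R$. Choose first $\theta$ small, then $R$ large, and finally $t$ small. Since $m\ge2$, all five values become as small as we wish.

Any $n$ plaquettes include at least $n/n_c$ of one color. By Eq. (25), bad plaquettes are therefore $\delta_1$-rare, with $\delta_1$ as small as we wish.

A good plaquette has a marked cell. By rows 3 and 4, more than $R/8$ of its cells have no jumps and have $Y_{Q_p}=1$. These cells are quiet by row 1, and row 5 then supplies a mark.

The signs at the $\mathcal A$-corners of a good plaquette cannot reverse between clean slots of the epoch. By rows 1 and 2, successive clean slots are separated by fewer than $2m$ jumps. Each jump changes $n_+-n_-$ by one, while $|n_+-n_-|\ge m$ in a clean slot.

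**Percolation.** Let $\mathcal C$ be the event that a path of good plaquettes joins $i$ to $j$ and that the first slot is clean at both sites.

Take a class containing a history in $\mathcal C$, and evaluate its summed weight in the basis $|n_+,n_-\rangle$. The jumps outside marked cells are common to the whole class. Marked cells begin and end with clean slots and act by Eq. (27). In every nonzero term, the signs along the path are therefore constant in time and equal to each other.

Thus $X_iX_j=1$ in every such term, and the class has the same weight under $\mathbb P_{ij}$ as under $\mathbb P$. All other classes have nonnegative weight under $\mathbb P_{ij}$. Hence

$$\langle X_iX_j\rangle\ge\mathbb P(\mathcal C).\tag{28}$$

If no good path joins $i$ to $j$, then for some $n$ there is a self-avoiding dual path of $n$ bad plaquettes within distance $Cn$ of $i$ or $j$. This includes separating paths that wind around the torus, since they have $n\ge cL$. By Eqs. (20) and (22), the first slot fails to be clean at a given site with probability at most $Ctu$. Therefore

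$$\langle X_iX_j\rangle\ge1-Ctu-C\sum_{n\ge1}n^2(3\delta_1)^n\ge1-\epsilon .$$

This completes the proof of (i).

### E. Absence of order

Call a bond *odd* if it carries an odd number of jumps. Consider a history of nonzero $\mathbb P_{ij}$-weight with $i\ne j$.

On an $\mathcal A$-site, the operators in Eqs. (18) and (19) conserve the parity of $n_2$. A layer-2 jump or an insertion of $X$ reverses it. On a $\mathcal B$-site, the total number of jumps is even. The odd layer-2 bonds thus form a graph whose only vertices of odd degree are $i$ and $j$. In particular, *a path of odd bonds joins $i$ to $j$*.

**High temperature.** Use Eq. (21) with the single slot $u=\beta$ and with $\Lambda=\sqrt T/t$. The measure of the event that $n$ given bonds all carry a jump is at most $(Ct/\sqrt T)^n$. Summing over paths gives

$$0\le\langle X_iX_j\rangle\le\sum_{n\ge|i-j|}(4Ct/\sqrt T)^n,$$

which proves (iii).

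**Outside the finger.** Assume the conditions of (ii), with $t^{4-\epsilon}\le T\le t^{2+\epsilon}$, and return to the usual slots, counted cyclically. Put

$$\nu_0=\lceil u^2\rceil,\qquad\ell_0=3\nu_0+7,\qquad M_0=\lceil t^{-2}\rceil .$$

Let $B_e$ be the set of sites within distance $\ell_0$ of the bond $e$. A *stretch* is a run of $M_0$ consecutive slots. Consider four events.

- (a) Some site of $B_e$ has a faulty slot.
- (b) At least four jumps touch $B_e$ within four consecutive slots.
- (c) Some stretch contains $\nu_0$ time-ordered jumps touching sites $r_1,\dots,r_{\nu_0}$, where $r_1$ is within distance three of $e$ and $|r_{l+1}-r_l|\le3$.
- (d) In some stretch, $B_e$ contains a defect for at least a fifth of the time.

We first show that one of these events occurs whenever $e$ is odd. Suppose that none does.

Call a slot *still* if no jump touches $B_e$ in it. Since (b) fails, every four consecutive slots include a still one, and at most three jumps touch $B_e$ between successive still slots. Since (a) fails, all occupations in $B_e$ are low in a still slot.

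The lattice has no cycle shorter than four. After opposite jumps are canceled, the jumps between successive still slots therefore decompose into paths of length at most three. A path inside $B_e$ runs from a site whose occupation falls to one whose occupation rises. It thus moves a defect from one of its ends to the other.

If $e$ is odd, it lies on such a path. Some still slot then has a defect within distance three of $e$. Follow that defect for one stretch. Each move has length at most three and involves a jump at its previous position.

Since (c) fails, the defect makes fewer than $\nu_0$ moves and stays well inside $B_e$. It is present in every still slot of the stretch. This implies (d), a contradiction.

For bonds more than $3\ell_0$ apart, the four events are $\delta$-rare under $\mathbb P_{ij}$ with the following values.

| Event | $\delta$ | From |
|---|---|---|
| (a) | $CM\ell_0^2e^{-cu}$ | (22) |
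| (b) | $CM(\ell_0^2ut)^4$ | (20), $\Lambda=1/(\ell_0^2ut)$ |
| (c) | $Me^{-\nu_0}$ | (21), as explained below |
| (d) | $M\exp[-\eta u/10+C\ell_0^2u(t+T/t^2)]$ | (24) |

For (c), cut the stretch into $\nu_0$ windows of at most $2M_0/\nu_0$ slots. There are at most $50^{\nu_0}$ site sequences and $4^{\nu_0}$ time-ordered assignments of the jumps to windows. Each choice specifies at most $8M_0$ bond-slot pairs that contain at least $\nu_0$ jumps. Equation (21) bounds the total for one stretch by

$$(200/\Lambda)^{\nu_0}e^{C\Lambda^2u}.$$

With $\Lambda=200e^2$, this is at most $e^{-\nu_0}$ for small $t$.

Since $M\le t^{\epsilon-4}$ and $T/t^2\le t^\epsilon$, every entry of the table is at most $t^{\epsilon/2}$ for small $t$. By Eq. (25), $n$ separated bonds are all odd with measure at most $(4t^{\epsilon/8})^n$.

Finally, select bonds from the odd path joining $i$ to $j$. Start with its first bond. After each selection, take the bond following the last one that lies within distance $3\ell_0$ of it. The selected bonds are mutually separated, there are at least $|i-j|/4\ell_0$ of them, and each has at most $C\ell_0^2$ possible positions given its predecessor. Therefore

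$$0\le\langle X_iX_j\rangle\le\sum_{n\ge|i-j|/4\ell_0}\big(C\ell_0^2t^{\epsilon/8}\big)^n\le2e^{-|i-j|/4\ell_0}.$$

This proves (ii) and completes the proof of Theorem 1.

### F. Trapped system

In a trap, $\mu$ is replaced by a site-dependent $\mu_r$, which may pass through several changes of filling. Where the $\mathcal A$-sites hold at least three atoms, the order is insensitive to this.

**Theorem 2.** *Fix $\bar\mu$ and $\eta,\epsilon\in(0,1)$. Let $\mu_r\le\bar\mu$ everywhere. Suppose that $\mu_r\ge2g+\eta$ on a square patch of the $\mathcal A$ lattice and on its neighboring $\mathcal B$-sites. For sufficiently small $t$ and $T\le c_0t^4$,*
$$\langle X_iX_j\rangle\ge1-\epsilon\qquad\text{for all }i,j\text{ in the patch}.$$
*The constant $c_0>0$ and the threshold on $t$ are independent of the size of the patch and of the profile $\mu_r$. The patch may also be the whole torus.*

To prove this, redefine the low occupations as $3\le n\le n_*$ on $\mathcal A$-sites and $n\le n_*$ on $\mathcal B$-sites. For $n_*$ large in terms of $\bar\mu$ and $g$, every state in the patch that is not low, or not aligned, has $h_r\ge c$. Equations (10), (20) and (22) remain valid, because their proofs use neither homogeneity nor Eq. (5).

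Repeat Sec. III D with $m=3$, with $Q_p=p$, and with periods of three slots. Drop the condition on $Y_Q$ from the definition of a quiet cell, and drop event 4.

If $b$ and $b'$ are the $\mathcal B$-corners of $p$, a looped cell now contains the four jumps

$$i_p\to b,\qquad j_p\to b',\qquad b\to j_p,\qquad b'\to i_p .$$

They occur in this order, within unit time, in the middle slot. The two outer slots are clean. Equation (4) again gives Eq. (26), now with $ct^4u\le\kappa\le Ct^4u$.

Take $R=\lceil R_0/(t^4u)\rceil$, so that the epoch lasts at most $CR_0/t^4$. Use Eq. (20) for event 3. Events 1, 2, 3 and 5 are then $\delta$-rare with

$$CRe^{-cu},\qquad CR(tu)^6,\qquad2^{-R/8}e^{CtuR},\qquad e^{-cR_0},$$

respectively. All four are small if $R_0$ is chosen large and then $t$ small.

Equation (28) is unchanged. In a square patch, a separating dual path of length $n$ may end on the boundary, but it still passes within distance $Cn$ of $i$ or $j$. The same path count therefore proves the theorem.

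For uniform $\mu$, Theorem 2 resolves the orbital degeneracy that Ref. [3] found in the three-atom Mott state: the staggered $p_x\pm ip_y$ pattern is selected. Together with Theorem 1(ii), it shows that the power $t^4$ is sharp for lobes with at least three atoms per $\mathcal A$-site. This agrees with the scale of the effective Ising coupling in Ref. [4].

## IV. Conclusions

We have shown that the fingers of the three-orbital model survive quantum and thermal fluctuations as distinct phases. They have non-integer filling and almost saturated chiral order, with an ordering temperature of order $t^2$. At temperatures $t^\gamma$ with $2<\gamma<4$, a finger is an ordered strip between two disordered regions of the same passive plateau, and its edges are given by Eqs. (7) and (8). The proofs apply to the untruncated Hamiltonian and are uniform in the system size.

The order established here is that of the angular momentum. A two-dimensional condensate is not expected at positive temperature, and we have not proved condensation in the ground state. The threshold on $t$ is not explicit, and the model has degenerate $p$-orbitals with harmonic interaction ratios.

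Three regimes also remain open: one atom per $\mathcal A$-site, the two-atom lobes at $T\lesssim t^4$, and the window $t^{2+\epsilon}<T<C_0t^2$ outside the fingers. In the first two, the angular momentum can reverse at least as fast as neighboring sites are tied together, so the percolation argument has no small parameter.
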